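\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\eu}{\mathrm e}

\begin{document}
\begin{center}
{\Large\bf Gaussian concentration and unimodality of matroid Ehrhart $h^*$-vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Ehrhart $h^*$-vector of every $d$-dimensional matroid base polytope has Gaussian tails on the scale $\sqrt d$. The bound has absolute constants and holds for all lattice generalized permutohedra. Thus the concentration predicted by the false real-rootedness conjecture is valid in every rank. We deduce the unimodality conjecture of De Loera, Haws, and K\"oppe for matroids in which each connected component accounts for at most a small fixed fraction of the dimension. In contrast, the central limit theorem predicted by real-rootedness fails. The largest modulus of an Ehrhart root of a $d$-dimensional matroid polytope is $O(d^{3/2})$, and this order is attained.
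\par\smallskip\noindent\textbf{Keywords:} Matroid base polytope; $h^*$-polynomial; concentration; unimodality
\par\smallskip\noindent\textbf{Mathematics Subject Classification:} 05B35, 52B20, 60C05
\end{abstract}

\section{Introduction}
Let $M$ be a matroid, with terminology as in~\cite{Oxley}. Its \emph{base polytope} $P(M)$ is the convex hull of the indicator vectors of its bases. For a lattice polytope $P$ of dimension $d$, the \emph{Ehrhart polynomial} $\ehr(P,q)$ counts the lattice points of $qP$, and the \emph{$h^*$-polynomial} $h_P^*(t)=\sum_jh_j^*t^j$ is given by
\[
 \sum_{q\ge0}\ehr(P,q)t^q=\frac{h_P^*(t)}{(1-t)^{d+1}}.
\]
Its coefficients are nonnegative~\cite{Stanley}. They therefore define a random variable $J_P\in\{0,\ldots,d\}$ with $\Pr(J_P=j)=h_j^*/h_P^*(1)$. Such distributions are studied in~\cite{BHMMV}.

De Loera, Haws, and K\"oppe~\cite{DLHK} conjectured that $h^*_{P(M)}$ is always unimodal, and Ferroni~\cite{Ferroni} conjectured that it is always real-rooted. Real-rootedness holds for several families~\cite{CaoFu,Ferroni,FJS}, but Fu~\cite{Fu} disproved it in rank two. The same paper proves ultra log-concavity in rank two and corank two. For arbitrary matroids, the coefficients are known to decrease from the index $\lfloor(d+1)/2\rfloor$ on. This follows from the integer decomposition property~\cite{APP}, which by itself does not imply unimodality~\cite{FerroniIDP}.

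If $h_P^*$ is real-rooted, then $J_P$ is a sum of at most $d$ independent Bernoulli variables. It then has Gaussian tails on the scale $\sqrt d$, and it is nearly normal when its variance is large. This paper determines which of these two consequences survives for matroids.

The first one survives in full generality. A \emph{lattice generalized permutohedron} is a polytope
\begin{equation}\label{eq:gp}
 P=\{x\in\R^E:x(E)=f(E),\ x(S)\le f(S)\text{ for all }S\subseteq E\},
\end{equation}
where $f$ is an integer-valued submodular function, $f(\emptyset)=0$, and $x(S)=\sum_{i\in S}x_i$. Base polytopes of matroids and polymatroids are of this form.

\begin{theorem}\label{thm:concentration}
Let $P$ be a lattice generalized permutohedron of dimension $d\ge1$, and let $\mu=\E J_P$. Then
\[
 \E\,\eu^{\theta(J_P-\mu)}\le\eu^{11d\theta^2}\qquad(\theta\in\R).
\]
Consequently, for every $x\ge0$,
\[
 \sum_{|j-\mu|\ge x}h_j^*\le2\eu^{-x^2/(44d)}\,h_P^*(1).
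\]
\end{theorem}

The scale is optimal, since a cube has variance $(d+1)/12$ for $d\ge2$. The statement is false for general $0/1$ polytopes with the integer decomposition property. Indeed, the edge polytope of a $2m$-cycle has $h^*$-polynomial $1+t+\cdots+t^{m-1}$, whose variance is quadratic in the dimension.

The second theorem gives new cases of the unimodality conjecture. It assumes nothing about the $h^*$-vectors of the individual components.

\begin{theorem}\label{thm:unimodal}
There is an absolute constant $\varepsilon>0$ with the following property. If every connected component $N$ of a matroid $M$ satisfies $\dim P(N)\le\varepsilon\dim P(M)$, then $h^*_{P(M)}$ is unimodal. In particular, the direct sum of at least $1/\varepsilon$ copies of any matroid has a unimodal $h^*$-vector.
\end{theorem}

Concentration also restricts the zeros. Ehrhart roots of general lattice polytopes have modulus $O(d^2)$~\cite{Braun}, and this order is attained~\cite{BHW}.

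\begin{corollary}\label{cor:zeros}
There are absolute constants $c,C>0$ such that, for $P$ as in Theorem~\ref{thm:concentration}, every root of $\ehr(P,z)$ satisfies $|z|\le Cd^{3/2}$, and $h_P^*$ has no zero with $|t-1|\le c/\sqrt d$.
\end{corollary}

The last theorem shows that asymptotic normality does not survive, and that both bounds in the corollary have the correct order.

\begin{theorem}\label{thm:nongaussian}
There is a sequence of connected matroids, with base polytopes $P$ of dimension $d\to\infty$, for which $(J_P-\E J_P)/\sqrt d$ converges in law to a nondegenerate distribution that is not normal. Their Ehrhart polynomials have roots of modulus $\Theta(d^{3/2})$, and their $h^*$-polynomials have zeros at distance $\Theta(d^{-1/2})$ from $1$.
\end{theorem}

These results do not settle the unimodality conjecture. In particular, Theorem~\ref{thm:unimodal} says nothing about connected matroids of positive dimension.

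The proof of Theorem~\ref{thm:concentration} rests on an upper bound for the numbers of lattice points and interior lattice points of $qP$ that is exact to first order in $1/q$. For the first count, we adapt the change of variables of Berget, Eur, Spink, and Tseng~\cite{BEST} and the transport argument of Knothe~\cite{Knothe}. For the second, we replace sums by integrals one coordinate at a time. Our slice recursion is related to that of Cameron and Fink~\cite{CF}, and Lemma~\ref{lem:growth} is a variant of the positivity arguments of Jochemko and Sanyal~\cite{JS}.

Section~\ref{sec:formula} develops the counting formula. Sections~\ref{sec:closed} and~\ref{sec:interior} bound the two counts and prove Theorem~\ref{thm:concentration}. Section~\ref{sec:unimodal} treats unimodality, and Section~\ref{sec:example} constructs the examples.

\section{The counting formula}\label{sec:formula}
This section fixes notation and compares the lattice-point count with an iterated integral.

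\subsection{Generalized permutohedra}
Take $E=\{0,\ldots,n\}$ in \eqref{eq:gp}. We use the following standard facts~\cite{Postnikov,Schrijver}.
\begin{itemize}
\item Minkowski addition adds the functions $f$. Every lattice point of the sum is a sum of lattice points of the summands.
\item The face $x(S)=f(S)$ is the product of the polytopes of the restriction to $S$ and the contraction by $S$.
\item The polytope has dimension $n$ exactly when $f(S)+f(E\setminus S)>f(E)$ for all proper nonempty $S$. Otherwise it splits as a product.
\end{itemize}
Identifying one ground-set element from each factor of a product gives a unimodularly equivalent generalized permutohedron of full dimension. We may therefore assume $d=n$ in Theorem~\ref{thm:concentration}.

We eliminate $x_0$ and use the coordinates $x_1,\ldots,x_n$. The constraint indexed by $S$ then has outer normal $\nu_S=\mathbf1_S$ if $0\notin S$, and $\nu_S=-\mathbf1_{E\setminus S}$ if $0\in S$. Its \emph{level} is the least index in the support of $\nu_S$. All volumes are normalized by the lattice parallel to the relevant affine space. For $\dim P=n$, set
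\[
 V=\vol P,\qquad A=\frac1V\sum_{F\text{ facet}}\vol F.
\]
The two leading coefficients of $\ehr(P,z)$ are $V$ and $VA/2$.

\begin{lemma}\label{lem:segment}
Suppose $\dim P=n$. For each $i$, the polytope $P$ contains a lattice translate of $[0,\e_i]$. If a facet normal has both $i$ and $j\ne i$ in its support, then that facet contains a lattice translate of $[0,\e_i-\e_j]$.
\end{lemma}
\begin{proof}
The function defining $P-P$ is $f(S)+f(E\setminus S)-f(E)$, which is at least $1$ on proper nonempty sets. Hence every difference of two unit vectors of $\R^E$ lies in $P-P$, and is a difference of lattice points of $P$. For a facet, apply this to its full-dimensional factor containing $i$ and $j$.
\end{proof}

If an $m$-dimensional polytope $Q$ contains a translate of $[0,r]$, with $r$ primitive, then its projection $\pi_rQ$ along $r$ satisfies
\begin{equation}\label{eq:projection}
 \vol(\pi_rQ)\le m\vol Q.
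\end{equation}
Indeed, the chord length is concave on $\pi_rQ$ and reaches $1$, so its mean is at least $1/m$.

For any nonempty polytope $K\subset\R^n$, let $[a,b]$ be the range of $x_n$, and let $K_x\subset\R^{n-1}$ be the slice $x_n=x$. For $\epsilon>0$, define $Z_K(\epsilon)=1$ when $n=0$, and
\begin{equation}\label{eq:Z}
 Z_K(\epsilon):=\int_a^bZ_{K_x}(\epsilon)\,dx+\epsilon Z_{K_a}(\epsilon)+\epsilon Z_{K_b}(\epsilon).
\end{equation}

Let $\Delta$ be the convex hull of the unit vectors of $\R^E$, and let $\nabla=-\Delta$. Write $\Delta',\nabla'$ for the corresponding simplices on $E\setminus\{n\}$. The slice $P_x$ is defined by the function $\min\{f(S),f(S\cup\{n\})-x\}$. Comparing these functions gives, for $u,v\ge0$,
\begin{equation}\label{eq:slices}
 (P+u\Delta+v\nabla)_x=
 \begin{cases}
 P_x+u\Delta'+v\nabla',&a\le x\le b,\\
 P_b+(u-x+b)\Delta'+v\nabla',&b\le x\le b+u,\\
 P_a+u\Delta'+(v-a+x)\nabla',&a-v\le x\le a.
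 \end{cases}
\end{equation}
Induction on $n$ now yields
\begin{equation}\label{eq:Zlaplace}
 Z_P(\epsilon)=\int_0^\infty\!\!\int_0^\infty\eu^{-u-v}\vol_n(P+\epsilon u\Delta+\epsilon v\nabla)\,du\,dv.
\end{equation}

\subsection{Intersection numbers}
In this subsection $P$ may have any dimension. For an ordering $\sigma=(\sigma_0,\ldots,\sigma_n)$ of $E$, let $v_\sigma$ be the vertex of $P$ that maximizes $\langle t,\cdot\rangle$ on the chamber $t_{\sigma_0}>\cdots>t_{\sigma_n}$.

A continuous piecewise polynomial $\phi=(\phi_\sigma)$ on these chambers defines a Chow class on the permutohedral variety. Its degree is given by the localization formula
\[
 \int\phi=\Bigl[\sum_\sigma\frac{\phi_\sigma(t)}{\prod_{i=1}^n(t_{\sigma_{i-1}}-t_{\sigma_i})}\Bigr]_{t=0};
\]
see~\cite{BEST}. We use the classes
\[
 \alpha=-t_{\sigma_n},\qquad\beta=t_{\sigma_0},\qquad
 c(y)=\sum_kc_ky^k=\prod_{i\in E}(1+yt_i)^{v_{\sigma,i}},\qquad\omega=c_1.
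\]
They are continuous because adjacent $v_\sigma$ differ by a multiple of the normal of their common wall. The classes $\omega,\alpha,\beta$ are the divisors of $P,\nabla,\Delta$, respectively. Thus $\int\omega^n=n!\vol_nP$, and \eqref{eq:Zlaplace} becomes
\begin{equation}\label{eq:Zchow}
 Z_P(\epsilon)=\int\frac{\eu^\omega}{(1-\epsilon\alpha)(1-\epsilon\beta)}.
\end{equation}

\begin{lemma}\label{lem:formula}
If $u-v=1$, then
\[
 \ehr(P,q)=\int\frac{(c(u)/c(v))^q}{(1-u\alpha)(1+v\beta)}.
\]
\end{lemma}
\begin{proof}
Brion's formula reads
\[
 \sum_{x\in qP\cap\Z^E}T^x=\sum_\sigma T^{qv_\sigma}\prod_{i=1}^n(1-T_{\sigma_i}/T_{\sigma_{i-1}})^{-1}.
\]
Substitute $T_i=(1+ut_i)/(1+vt_i)$. Then
\[
 1-T_j/T_i=\frac{t_i-t_j}{(1+ut_i)(1+vt_j)}.
\]
Remove the common factor $\prod_{i\in E}(1+ut_i)(1+vt_i)$ and set $t=0$.
\end{proof}

A class of degree $k$ is \emph{nef} if it is nonnegative on every $k$-dimensional torus-orbit closure. Write $\phi\preceq\psi$ if $\psi-\phi$ is nef. Products of nef classes are nef by the fan displacement rule~\cite{FS}. The classes $\omega,\alpha,\beta$ are nef.

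\begin{lemma}\label{lem:nef}
For every $k$, we have $0\preceq c_k\preceq\omega^k$.
\end{lemma}
\begin{proof}
An orbit closure is a product of permutohedral varieties. On it, $c(y)$ is the product of the classes of the factors of a face of $P$. It therefore suffices to prove $0\le\int c_n\le n!\vol_nP$ for every $P$.

Let $N_P(m)$ count the lattice points of $P+m\nabla$. Lemma~\ref{lem:formula} with $(u,v)=(1,0)$ gives $N_P(m)=\int c(1)(1-\alpha)^{-m-1}$. This is a polynomial in $m$ with $N_P(-1)=\int c_n$. By \eqref{eq:slices},
\[
 N_P(m)=\sum_{j=a}^bN_{P_j}(m)+\sum_{i=0}^{m-1}N_{P_a}(i).
\]
Evaluating this polynomial identity at $m=-1$ gives $N_P(-1)=\sum_{j=a+1}^bN_{P_j}(-1)$. For $a<j\le b$, the part of $P$ with $j-1\le x_n\le j$ contains a pyramid of height one over $P_j$. Both inequalities follow by induction on $n$.
\end{proof}

\begin{proposition}\label{prop:comparison}
For integers $q\ge2n$ with $n\ge1$,
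\[
 \ehr(P,q)\le\eu^{2n^3/q^2}q^nZ_P\bigl(1/(2q)\bigr).
\]
\end{proposition}
\begin{proof}
Write $\log c(y)=\sum_k\lambda_ky^k$. Lemma~\ref{lem:nef} gives $\pm\lambda_k\preceq(2^k/k)\omega^k$, since the coefficient of $y^k$ in $-\log(1-y-y^2-\cdots)$ is $(2^k-1)/k$. Hence
\[
 \log\frac{c(1/2)}{c(-1/2)}=\omega+\sum_{k\ge3}\Lambda_k,\qquad\pm\Lambda_k\preceq\omega^k.
\]
The term of degree two has cancelled. Lemma~\ref{lem:formula} with $(u,v)=(1/2,-1/2)$ therefore yields
\[
 \ehr(P,q)\le\int\frac{\exp(q\omega+q\sum_{k\ge3}\omega^k)}{(1-\alpha/2)(1-\beta/2)}.
\]
In degrees at most $n$, the series $\omega^k\eu^{q\omega}$ is coefficientwise bounded by $(n/q)^k\eu^{q\omega}$. Since $q\sum_{k\ge3}(n/q)^k\le2n^3/q^2$, the claim follows from \eqref{eq:Zchow} and homogeneity.
\end{proof}

\section{Counting lattice points}\label{sec:closed}
We bound $Z_P$ by a transport inequality. Its error term depends only on a reference polytope, which allows an induction over slices.

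\subsection{A transport inequality}
\begin{lemma}\label{lem:transport}
Let $\rho$ be an $L$-Lipschitz probability density on $[a,b]$, positive in the interior. Let $\varphi$ be positive and continuous on $[a',b']$. Suppose that $\lambda\rho$ is integrable and that, for all $x\in[a',b']$ and almost all $u\in[a,b]$,
\[
 \log\varphi(x)\le\log\rho(u)+(x-u)\frac{\rho'(u)}{\rho(u)}+\lambda(u).
\]
Then $Z=\int_{a'}^{b'}\varphi+\epsilon\varphi(a')+\epsilon\varphi(b')$ satisfies
\[
 \log Z\le\int_a^b\lambda\rho+\rho(b)(b'-b+\epsilon)+\rho(a)(a-a'+\epsilon)+4\eu\epsilon^2L.
\]
\end{lemma}
\begin{proof}
Put $m=\varphi/Z$. Let $T$ be the nondecreasing map that sends $\rho$ to the probability measure with density $m$ and atoms $\epsilon m(a')$, $\epsilon m(b')$ at the endpoints. Split $[a,b]$ into the two end intervals corresponding to the atoms and a middle interval.

Use the hypothesis with $x=T(u)$, multiply by $\rho(u)$, and integrate by parts. This gives
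\[
 \log Z\le\int\lambda\rho+\rho(b)(b'-b)+\rho(a)(a-a')
 +\int\rho\Bigl(1+\log\frac{\rho}{m\circ T}\Bigr)-\int\rho\,dT.
\]
On the middle interval, $T'=\rho/(m\circ T)$. Its contribution to the last two integrals is nonpositive, because $1+\log T'\le T'$.

Let the upper end interval have mass $\eta$. There $m\circ T=\eta/\epsilon$, and integrating $(\rho^2)'$ gives $\rho^2\le\rho(b)^2+2L\eta$. Its contribution is therefore at most
\[
 \eta+\eta\log(y/\eta),\qquad y:=\epsilon\sqrt{\rho(b)^2+2L\eta}.
\]
This expression is at most $y$, and it is nonpositive if $\eta\ge\eu y$. If $\eta<\eu y$, then $\eta\le\eu\epsilon\rho(b)+2\eu^2\epsilon^2L$. Substituting this into the definition of $y$ gives $y\le\epsilon\rho(b)+2\eu\epsilon^2L$. The lower end interval is treated in the same way.
\end{proof}

For a full-dimensional polytope $Q\subset\R^n$, let $g_i(x_i,\ldots,x_n)$ be the volume of its slice in the coordinates $x_1,\ldots,x_{i-1}$. Define
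\[
 \mathcal L(Q):=\frac1{\vol Q}\sum_{i=1}^n\int\sup_{x_i}|\partial_ig_i|\,dx_{i+1}\cdots dx_n,
\]
where the supremum is the essential supremum over the interior of the support. Write $h_K$ for the support function of $K$.

\begin{lemma}\label{lem:knothe}
Let $Q\subset\R^n$ be a full-dimensional polytope whose facet normals $\nu_F$ lie in $\{0,\pm1\}^n$. For every nonempty polytope $K\subset\R^n$,
\[
 \log\frac{Z_K(\epsilon)}{\vol Q}\le\sum_F\frac{\vol F}{\vol Q}\bigl(h_K(\nu_F)-h_Q(\nu_F)+\epsilon\bigr)+4\eu\epsilon^2\mathcal L(Q).
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Set $\rho(u)=\vol Q_u/\vol Q$ and $\varphi(x)=Z_{K_x}(\epsilon)/\vol Q$. The function $\varphi$ is positive, and it is continuous because slices of a polytope vary continuously.

For almost all $u$, the facets of $Q_u$ are the nonempty slices $F_u$ of facets of $Q$. Their normals $\nu_F'$ are obtained by deleting the last entry $\nu_{F,n}$. We have
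\[
 h_{K_x}(\nu_F')-h_{Q_u}(\nu_F')\le h_K(\nu_F)-h_Q(\nu_F)-(x-u)\nu_{F,n},
 \qquad
 \frac{\rho'(u)}{\rho(u)}=-\sum_F\nu_{F,n}\frac{\vol F_u}{\vol Q_u}.
\]
The induction hypothesis for $K_x$ and $Q_u$ thus gives the hypothesis of Lemma~\ref{lem:transport}, with
\[
 \lambda(u)=\sum_F\frac{\vol F_u}{\vol Q_u}\bigl(h_K(\nu_F)-h_Q(\nu_F)+\epsilon\bigr)+4\eu\epsilon^2\mathcal L(Q_u).
\]
Now $\int\vol F_u\,du=\vol F$ whenever $\nu_F'\ne0$. The two boundary terms in Lemma~\ref{lem:transport} supply the facets with normals $\pm\e_n$. Finally, $\mathcal L(Q)=\sup|\rho'|+\int\mathcal L(Q_u)\rho(u)\,du$. This completes the induction.
\end{proof}

\subsection{The upper bound}
The lattice segments in Lemma~\ref{lem:segment} control the error term.

\begin{proposition}\label{prop:closed}
If $\dim P=n\ge1$ and $q\ge2n$, then
\[
 \ehr(P,q)\le Vq^n\exp\Bigl(\frac A{2q}+\frac{8n^3}{q^2}\Bigr).
\]
\end{proposition}
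\begin{proof}
Fix $i$. Almost everywhere, $|\partial_ig_i|$ is at most the sum of the slice volumes of the facets $F$ with $\nu_{F,i}\ne0$ and level $j<i$. For such a facet, put $r=\e_i-\e_j$. Projection along $r$ preserves the volume of each slice and maps it into the slice of $\pi_rF$ with the same $x_{i+1},\ldots,x_n$. Hence Lemma~\ref{lem:segment} and \eqref{eq:projection} give
\[
 \int\sup_{x_i}|\partial_ig_i|\le n\sum_{\nu_{F,i}\ne0}\vol F=2n\vol(\pi_{\e_i}P)\le2n^2V.
\]
Thus $\mathcal L(P)\le2n^3$. Lemma~\ref{lem:knothe} with $K=Q=P$ yields $Z_P(\epsilon)\le V\exp(\epsilon A+8\eu n^3\epsilon^2)$. Apply Proposition~\ref{prop:comparison} and use $2+2\eu<8$.
\end{proof}

\section{Counting interior lattice points}\label{sec:interior}
Throughout this section, $\dim P=n\ge1$. For a proper nonempty set $S\subset E$, write $\ell_S(x)=qf(S)-x(S)$. For $0\le i\le n$, define
\[
 K_i(q):=\{x:\ell_S(x)\ge\delta_i(S)\text{ for all }S\},\qquad
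 \delta_i(S)=\begin{cases}1,&S\text{ has level}>i,\\1/2,&S\text{ has level}\le i.\end{cases}
\]
Let $m_i$ be Lebesgue measure in $x_1,\ldots,x_i$ times counting measure on the integer values of $x_{i+1},\ldots,x_n$. Put $H_i=m_i(K_i(q))$. Then $H_0$ counts the interior lattice points of $qP$, while $H_n$ is a volume. We compare consecutive terms of this sequence.

\subsection{Growth under dilation}
\begin{lemma}\label{lem:linear}
With $q_0=2n+1$, we have $K_i(q)=K_i(q_0)+(q-q_0)P$ for all $q\ge q_0$.
\end{lemma}
\begin{proof}
Only the inclusion from left to right needs proof. With $U=\{i+1,\ldots,n\}$, we can write
\[
 2\delta_i(S)=1+\mathbf1[S\subseteq U]+\mathbf1[S\supseteq E\setminus U].
\]
Hence $qf-\delta_i$ is submodular on pairs $S,T$ with $S\cap T\ne\emptyset$ and $S\cup T\ne E$. By the standard uncrossing argument~\cite[Chapters 49 and 60]{Schrijver}, each vertex of $K_i(q)$ is determined by $n$ independent tight constraints forming a cross-free family. The supports of their normals form a laminar family in $\{1,\ldots,n\}$. By independence, each member has exactly one element outside its children.

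Solve this system separately for the right-hand sides $f$ and $-\delta_i$. The vertex takes the form $qv+w$, where $v$ is integral and $\sum_{j=1}^n|w_j|\le2n$. For every $S$, we have $|w(S)|\le2n$ and
\[
 q\bigl(f(S)-v(S)\bigr)\ge w(S)+\delta_i(S).
\]
Since $q>2n$, the integer $f(S)-v(S)$ is nonnegative, so $v\in P$. The displayed inequality remains true with $q_0$ in place of $q$, both when this integer is zero and when it is positive. Thus $q_0v+w\in K_i(q_0)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $m$ be a $\Z^n$-invariant Borel measure on $\R^n$. Let $G(q)\subseteq K_i(q)$ be defined by requiring certain constraints to be tight and certain others to be strict. For integers $q\ge4n+2$,
\[
 m(G(q+1))\le(1+4n/q)\,m(G(q)).
\]
\end{lemma}
\begin{proof}
Put $k=q-q_0$. By Lemma~\ref{lem:linear}, $G(q)$ is a disjoint union of sets $\relint(B+kF)$, where $B$ and $F$ are faces of $K_i(q_0)$ and $P$. The pairs $(B,F)$ do not depend on $q$.

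Triangulate the Cayley polytope of $B$ and $F$ using only its vertices. This partitions $\relint(B+kF)$ into cells $\relint\tau+k\relint\sigma$, with pairs $(\tau,\sigma)$ independent of $k$. Here $\tau$ and $\sigma$ are simplices with independent directions, and $\sigma$ has lattice vertices $v_0,\ldots,v_s$.

A point of such a cell is uniquely $x+\sum_j\lambda_jv_j$, where $x\in\relint\tau$, $\lambda_j>0$, and $\sum_j\lambda_j=k$. Write each $\lambda_j$ as a nonnegative integer plus a number in $(0,1]$. The latter numbers have a sum $p\in\{1,\ldots,s+1\}$. The points with a given $p$ form $\binom{k-p+s}{s}$ disjoint lattice translates of a set independent of $k$. When $k$ increases by one, this binomial coefficient grows by a factor at most $1+n/(k-n)$. Finally, $k-n\ge q/4$.
\end{proof}

\subsection{Replacing sums by integrals}
\begin{proposition}\label{prop:interior}
For integers $q\ge4n+2$,
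\[
 (-1)^n\ehr(P,-q)\le Vq^n\exp\Bigl(-\frac A{2q}+\frac{8n^3}{q^2}\Bigr).
\]
\end{proposition}
\begin{proof}
By Ehrhart reciprocity, the left-hand side is $H_0$. We claim that
\begin{equation}\label{eq:step}
 H_{i-1}\le(1+8n^2/q^2)H_i\qquad(1\le i\le n).
\end{equation}
For $i=1$, we have $H_0=H_1$, since an interval of $N$ integers is replaced by an interval of length $N$. Assume $i\ge2$, and call a constraint \emph{inner} if its level is less than $i$.

\emph{The error on a line.} Fix integers $x_{i+1},\ldots,x_n$ satisfying the constraints of level greater than $i$. Let $g(x_i)$ be the volume of the polytope in $\R^{i-1}$ cut out by the inner constraints of $K_i(q)$. This function is continuous and piecewise polynomial. The contribution to $H_{i-1}$ is $\sum_{k=a}^bg(k)$, for certain integers $a,b$. The contribution to $H_i$ is $\int_{a-1/2}^{b+1/2}g$. By the midpoint rule, their difference is at most one eighth of the total variation of $g'$ on this interval.

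If $S$ does not define a facet of $P$, then the restriction to $S$ or the contraction by $S$ splits. In either case $\ell_S=\ell_{T}+\ell_{T'}$ for two other constraints, so $\ell_S\ge1$ on $K_i(q)$. Hence only facet constraints can be tight among the inner ones.

Order the inner constraints. Let $G_S(q)\subseteq K_i(q)$ be the set where $S$ is tight, while all earlier inner constraints whose normals agree with $\nu_S$ in the first $i$ entries are strict. For fixed $x_{i+1},\ldots,x_n$, this selects one representative of each set of coinciding hyperplanes. Let $g_S(x_i)$ be the $(i-2)$-dimensional volume of the slice of $G_S(q)$.

Where $g>0$, we have $g'=-\sum_S\nu_{S,i}g_S$ almost everywhere. Each $g_S$ is unimodal by the Brunn--Minkowski inequality, and $\{g>0\}$ is an interval. Summing over the fixed integers, we obtain
\begin{equation}\label{eq:error}
 H_{i-1}-H_i\le\frac14\sum_{S}\ \sum_{x_{i+1},\ldots,x_n}\sup_{x_i}g_S,
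\end{equation}
where $S$ ranges over the inner facet constraints with $\nu_{S,i}\ne0$.

\emph{From slices to facets.} Fix such an $S$, of level $j<i$, and put $r=\e_i-\e_j$. Let $m_S$ be obtained from $m_i$ by replacing Lebesgue measure in $x_j$ with counting measure on $\R$. That is, $m_S$ integrates the number of points of a set on lines parallel to $\e_j$. It is $\Z^n$-invariant and measures lattice volume on the slices of $G_S(q)$.

By Lemma~\ref{lem:segment}, a lattice translate of $G_S(q)+[0,r]$ lies in $G_S(q+1)$. For fixed $x_{i+1},\ldots,x_n$, adding $[0,r]$ increases the volume by that of the projection along $r$, which is at least $\sup_{x_i}g_S$. Lemma~\ref{lem:growth} therefore gives
\[
 \sum_{x_{i+1},\ldots,x_n}\sup_{x_i}g_S\le\frac{4n}q\,m_S(G_S(q)).
\]

\emph{From facets to volume.} For each sign of $\nu_{S,i}$, the sets $G_S(q)$ cover almost every point of the projection of $K_i(q)$ along $\e_i$ at most once. By Lemmas~\ref{lem:segment} and~\ref{lem:growth},
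\[
 \sum_Sm_S(G_S(q))\le2\bigl(m_i(K_i(q)+[0,\e_i])-H_i\bigr)\le\frac{8n}qH_i.
\]
Combining the last two estimates with \eqref{eq:error} proves \eqref{eq:step}.

It follows that $H_0\le\eu^{8n^3/q^2}\vol K_n(q)$. The body $K_n(q)$ is at lattice distance at least $1/2$ from every facet of $qP$. Minkowski's first inequality for mixed volumes~\cite{Schneider} gives
\[
 \vol K_n(q)\le Vq^n\Bigl(1-\frac A{2nq}\Bigr)^n\le Vq^n\eu^{-A/(2q)}.\qedhere
\]
\end{proof}

\subsection{Proof of concentration}
\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Assume $d=n$ and write $J=J_P$. The expansion $\ehr(P,z)=\sum_jh_j^*\binom{z+n-j}{n}$ reads
\begin{equation}\label{eq:expectation}
 \frac{\ehr(P,z)}{Vz^n}=\E\prod_{i=1}^n\Bigl(1+\frac{i-J}z\Bigr).
\end{equation}
Comparing coefficients of $1/z$ gives $A/2=n((n+1)/2-\mu)$.

Let $z$ be an integer with $|z|\ge4n+2$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, Propositions~\ref{prop:closed} and~\ref{prop:interior} imply
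\[
 \E\exp\bigl(-n(J-\mu)/z\bigr)\le\eu^{9n^3/z^2}.
\]
Thus $\psi(\theta)=\log\E\eu^{\theta(J-\mu)}$ is at most $9n\theta^2$ at the points $\theta=\pm n/q$, for integers $q\ge4n+2$.

If $0<|\theta|\le n/(4n+2)$, take $q=\lfloor n/|\theta|\rfloor$. Then $|\theta|\le n/q\le7|\theta|/6$. Convexity and $\psi(0)=0$ give $\psi(\theta)\le11n\theta^2$. For larger $|\theta|$, we have $|\theta|\ge1/6$, so $\psi(\theta)\le n|\theta|\le6n\theta^2$. The tail bound follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Put $X=J_P-\mu$. By the tail bound, there is an absolute $c_0>0$ with $\E\eu^{c_0|X|/\sqrt d}<2$. If $\theta$ is complex and $|\theta|\le c_0/\sqrt d$, then $|\E\eu^{\theta X}-1|<1$. Hence $h_P^*(\eu^\theta)\ne0$, which proves the second assertion.

For $|z|\ge2d$, equation \eqref{eq:expectation} gives
\[
 \Bigl|\frac{\ehr(P,z)}{V\prod_{i=1}^d(z+i-\mu)}-1\Bigr|\le\E\eu^{2d|X|/|z|}-1.
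\]
The right-hand side is less than $1$ when $|z|\ge2d^{3/2}/c_0$.
\end{proof}

\section{Unimodality}\label{sec:unimodal}
We express the $h^*$-distribution of a product as a mixture of Bernoulli sums. Theorem~\ref{thm:concentration} places their means in a window much narrower than their standard deviations.

\begin{lemma}\label{lem:bernoulli}
Let $p$ be the mass function of a sum of at most $d$ independent Bernoulli variables, with mean $\kappa$ and variance $\sigma^2\ge d/13$. For all sufficiently large $d$, the following hold with absolute constants $c,C>0$.
\begin{itemize}
\item[(1)] The first and second differences of $p$ have modulus at most $C/d$ and $Cd^{-3/2}$, respectively.
\item[(2)] If $|j-\kappa|\le\sqrt d/8$, then $p(j+1)-2p(j)+p(j-1)\le-cd^{-3/2}$.
\item[(3)] If $j\ge\kappa$, then $p(j+1)\le p(j)$.
\item[(4)] If $\sqrt d/32\le j-\kappa\le d/36$, then $p(j)-p(j+1)\ge cd^{-1}\eu^{-36(j-\kappa)^2/d}$.
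\end{itemize}
\end{lemma}
\begin{proof}
The characteristic function has modulus at most $\exp(-2\sigma^2\theta^2/\pi^2)$ on $[-\pi,\pi]$. Fourier inversion gives (1). With dominated convergence, it also shows that $\sigma^3$ times the second difference equals $\phi''((j-\kappa)/\sigma)+o(1)$ uniformly, where $\phi$ is the standard normal density. This proves (2), since $\sqrt d/8<\sigma/2$.

The function $p$ is log-concave, and its modes are at distance less than one from its mean~\cite{Darroch}. This gives (3).

For $0\le\theta\le1$, the tilted mass function $p_\theta(j)\propto\eu^{\theta j}p(j)$ is again that of a Bernoulli sum. Its variance lies between $d/36$ and $d/4$, and is the derivative of its mean with respect to $\theta$. Applying (3) to $p_\theta$ with $\theta=1/(8\sqrt d)$ gives $p(j+1)\le\eu^{-1/(8\sqrt d)}p(j)$ in the range of (4).

Next choose $\theta\le36(j-\kappa)/d$ so that $p_\theta$ has mean $j$. Then $j$ is its mode, so $p_\theta(j)\ge c/\sqrt d$ by Chebyshev's inequality. Jensen's inequality gives $p(j)\ge\eu^{-\theta(j-\kappa)}p_\theta(j)$. These estimates prove (4).
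\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Write $P(M)=\prod_rP_r$, with dimensions $d_r\le\varepsilon d$ summing to $d$. We may assume $d>0$, so $d\ge1/\varepsilon$. Expand each $\ehr(P_r,z)$ in the basis $\binom{z+d_r-j}{d_r}$. This shows that $J_{P(M)}$ can be sampled in two steps. First choose independent variables $j_r$ distributed as $J_{P_r}$. Then sample from the normalized $h^*$-numerator of
\[
 \prod_r\binom{z+d_r-j_r}{d_r}.
\]
By Wagner's theorem on Hadamard products~\cite{Wagner}, this numerator has only real nonpositive zeros. The conditional law is therefore that of a Bernoulli sum.

Up to a constant, the displayed polynomial is $\prod_{i=1}^d(z+\gamma_i)$, with $|\gamma_i|\le\varepsilon d$. Write $\bar\gamma$ for the average of the $\gamma_i$. Comparing two coefficients in \eqref{eq:expectation} gives the conditional mean and variance:
\[
 \kappa=\frac{d+1}2-\bar\gamma,\qquad
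 \sigma^2=\frac{d+1}{12}-\frac{\sum_i(\gamma_i-\bar\gamma)^2}{d(d-1)}.
\]
For small $\varepsilon$, Lemma~\ref{lem:bernoulli} thus applies to every conditional law.

Let $\mu=\E\kappa$ and $X=\kappa-\mu=\sum_r(d_r/d)(j_r-\E j_r)$. Then $|X|\le\varepsilon d$. Independence and Theorem~\ref{thm:concentration} give $\E\eu^{\theta X}\le\exp(11\varepsilon^2d\theta^2)$. Hence
\begin{equation}\label{eq:centers}
 \Pr(|X|\ge x)\le2\exp\Bigl(-\frac{x^2}{44\varepsilon^2d}\Bigr).
\end{equation}
Call a sample \emph{typical} if $|X|\le\sqrt d/40$. Its probability tends to one as $\varepsilon\to0$. Write $\pi_j=h_j^*/h^*_{P(M)}(1)$.

If $|j-\mu|\le\sqrt d/10$, part (2) of the lemma applies to typical samples and part (1) to the others. For small $\varepsilon$, the second difference of $\pi$ at $j$ is therefore negative.

Now suppose $x=j-\mu\ge\sqrt d/16$. If $x>\varepsilon d$, part (3) applies to every sample, so $\pi_{j+1}\le\pi_j$. Otherwise, apply part (4) to typical samples, for which $\sqrt d/32\le j-\kappa\le2x$. By part (3), only samples with $X>x$ can contribute with the opposite sign. Part (1) and \eqref{eq:centers} yield
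\[
 \pi_j-\pi_{j+1}\ge\frac c{2d}\eu^{-144x^2/d}-\frac{2C}d\eu^{-x^2/(44\varepsilon^2d)}.
\]
Since $x^2/d\ge1/256$, this is positive once $\varepsilon$ is small enough. By reflection, $\pi_{j-1}\le\pi_j$ for $j\le\mu-\sqrt d/16$. The two monotone ranges overlap the concave range, so $\pi$ is unimodal.
\end{proof}

\section{Failure of asymptotic normality}\label{sec:example}
This section proves Theorem~\ref{thm:nongaussian}. An explicit Ehrhart formula leads to a Gaussian integral over a half-plane, and this integral has complex zeros.

\subsection{The construction}
For a positive integer $s$, put $k=4s$ and $a=2s-1$. The \emph{free spike} has a tip $p$ and two-element legs $L_0,\ldots,L_k$. The rank of a set is the number of legs it meets, increased by one if it contains $p$ or a whole leg, and truncated at $k+1$. Its base polytope is given by
\[
 0\le x\le1,\qquad x(E)=k+1,\qquad x_p+\sum_i(x(L_i)-1)^+\le1.
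\]
Replace $p$ by two elements in series, and replace these by parallel classes $A_1,A_2$ of size $s$. The resulting matroid is connected. Its base polytope $P_s$ has dimension $d=10s+1$.

For a lattice point of $qP_s$, put $z_i=x(L_i)-q$. Let $y$ be its restriction to $A_1\cup A_2$, and put $\ell=y(A_1\cup A_2)-q$. Then $z_0=-\ell-\sum_{i\ge1}z_i$, and the remaining conditions are
\begin{equation}\label{eq:region}
 y\ge0,\qquad\ell\ge0,\qquad\ell+\sum_{i=1}^kz_i^+\le q,\qquad\sum_{i=1}^kz_i^-\le q,
\end{equation}
together with $y(A_1),y(A_2)\le q$. Given these data, each leg has $q+1-|z_i|$ possible values.

Let $N(q)$ count the integer solutions $(z_1,\ldots,z_k,y)$ of \eqref{eq:region}. Sorting by the number $i$ of positive entries of $z$ gives
\[
 N(q)=\sum_{i,\ell}\binom ki\binom{q+k-i}{k-i}\binom{q-\ell}i\binom{q+\ell+a}a.
\]
Expand the last factor as $\sum_{b=0}^a\binom{\ell+b}b\binom{q+a-b-1}{a-b}$ and sum over $\ell$. We obtain
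\begin{equation}\label{eq:N}
 N(q)=\sum_{i=0}^k\sum_{b=0}^a\binom ki\binom{q+k-i}{k-i}\binom{q+a-b-1}{a-b}\binom{q+b+1}{i+b+1}.
\end{equation}

\begin{lemma}\label{lem:profile}
There are constants $C_s>0$ such that, whenever $q$ is an integer depending on $s$ and $u_s=k^{3/2}/q\to u>0$,
\[
 \frac{\ehr(P_s,q)}{C_sq^d}\,\eu^{-u_s\sqrt k/8}\longrightarrow
 \Psi(u):=\int_0^\infty\eu^{-7\eta^2/4-u\eta/4}\,d\eta.
\]
\end{lemma}
\begin{proof}
Write $i=k/2+\xi\sqrt k$ and $b=\eta\sqrt k$. The summand in \eqref{eq:N} equals $w(i,b)q^{k+2s}\prod_\gamma(1+\gamma/q)$, where
\[
 w(i,b)=\frac{k!}{i!\,(k-i)!^2\,(a-b)!\,(i+b+1)!},
\]
and $\gamma$ runs through the three integer intervals $[1,k-i]$, $[0,a-b-1]$, and $[1-i,b+1]$.

Extend $\log w$ by the gamma function. Its gradient at $(k/2,0)$ is $O(1/k)$, and its Hessian is at most $-c/k$ times the identity throughout the range. Stirling's formula gives
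\[
 \frac{w(i,b)}{w(k/2,0)}\longrightarrow\eu^{-4\xi^2-2\xi\eta-2\eta^2},
\]
with a uniform bound $C\eu^{-c(\xi^2+\eta^2)}$.

Moreover, $\sum\gamma=k^2/8-(\xi+\eta/2)k^{3/2}+b^2+O(k)$. For bounded $\xi,\eta$, we have $\sum\gamma^2=k^3/8+o(k^3)$. Consequently,
\[
 \eu^{-u_s\sqrt k/8}\prod_\gamma(1+\gamma/q)\longrightarrow\eu^{-u(\xi+\eta/2)-u^2/16},
\]
with a uniform bound $\eu^{C(1+|\xi|+\eta)}$. By dominated convergence, the normalized sum tends to
\[
 \int_0^\infty\!\!\int_{\R}\eu^{-4\xi^2-2\xi\eta-2\eta^2-u(\xi+\eta/2)-u^2/16}\,d\xi\,d\eta=\frac{\sqrt\pi}2\Psi(u).
\]

It remains to pass from $N$ to $\ehr(P_s,\cdot)$. For a uniformly chosen solution of \eqref{eq:region},
\[
 \frac{\ehr(P_s,q)}{(q+1)^{k+1}N(q)}=\E\Bigl[\mathbf1[y(A_1),y(A_2)\le q]\prod_{j=0}^k\Bigl(1-\frac{|z_j|}{q+1}\Bigr)\Bigr].
\]
Regard $b$ as an auxiliary random variable through the expansion leading to \eqref{eq:N}. The preceding bounds give $i/k\to1/2$ and $b/k\to0$ in probability. Given $(i,b)$, the mean of $\ell$ is $(q-i)(b+1)/(i+b+2)$, so $\ell/q\to0$.

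Given $\ell$ and the set of positive entries, the data consist of three uniform weak compositions. They are formed by the positive entries minus one and their slack, the remaining absolute values and their slack, and the vector $y$. Each has total $(1+o(1))q$ and $(1/2+o(1))k$ parts. Each part therefore has second moment $O(q^2/k^2)$, and distinct parts of a composition are negatively correlated. Also, $z_0$ is the difference of the two slacks. Hence, in probability,
\[
 \sum_j|z_j|/q\to2,\qquad\sum_jz_j^2/q^2\to0,\qquad y(A_1)/q,\ y(A_2)/q\to1/2.
\]
The expectation above tends to $\eu^{-2}$. Finally, $(1+1/q)^{k+1}\to1$.
\end{proof}

\subsection{The limiting law}
\begin{proof}[Proof of Theorem~\ref{thm:nongaussian}]
Put $\mu_s=\E J_{P_s}$ and $X_s=(J_{P_s}-\mu_s)/\sqrt k$. By Theorem~\ref{thm:concentration}, along a subsequence $X_s$ converges in law, and its moment generating function converges locally uniformly on $\mathbb C$ to an entire function $m$. Set
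\[
 \beta_s=k^{-3/2}\sum_{i=1}^d(i-\mu_s),\qquad\tau_s=\frac1{2k^3}\sum_{i=1}^d(i-\mu_s)^2.
\]
We may also assume that the bounded sequence $\tau_s$ converges to some $\tau$.

Take $z=k^{3/2}/u$ in \eqref{eq:expectation}. For bounded complex $u$, the logarithm of the product is
\[
 \beta_su-(d/k)uX_s-\tau_su^2+O\bigl((1+|X_s|)/\sqrt k\bigr),
\]
and the error is uniformly bounded. Since $d/k\to5/2$, we obtain locally uniform convergence
\begin{equation}\label{eq:limit}
 \eu^{-\beta_su}\,\frac{\ehr(P_s,z)}{z^d\vol P_s}\longrightarrow F(u):=\eu^{-\tau u^2}m(-5u/2).
\end{equation}
Both $F$ and $\Psi$ are positive on the real line. Comparing \eqref{eq:limit} with Lemma~\ref{lem:profile} at two positive values of $u$ shows that $\beta_s-\sqrt k/8$ and $\log(C_s/\vol P_s)$ converge. Therefore $F(u)=B\eu^{B'u}\Psi(u)$ for real constants $B>0$ and $B'$. This identity holds for $u>0$, and hence on all of $\mathbb C$.

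The entire function $\Psi$ has order at most two, and $\Psi(u)\sim4/u$ as $u\to+\infty$. It is thus not the exponential of a polynomial of degree at most two. By Hadamard's factorization theorem, it has a zero $\zeta$, necessarily nonreal.

It follows that $m(-5\zeta/2)=0$, so the limiting law is neither normal nor a point mass. Apply Hurwitz's theorem to \eqref{eq:limit} and to the moment generating functions. It gives Ehrhart roots $z=(1+o(1))k^{3/2}/\zeta$ and zeros of $h^*_{P_s}$ at $t=\exp\bigl(-(5\zeta/2+o(1))/\sqrt k\bigr)$.
\end{proof}

\end{document}
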